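\documentclass{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\tx}{\widetilde x}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\erfc}{erfc}

\title{Large-data well-posedness and non-uniqueness\\ for one-dimensional free-congested equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

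\begin{abstract}
We study the one-dimensional Navier--Stokes system with a maximal density constraint. Dalibard and Perrin proved that it is globally well-posed for perturbations of a travelling wave which are supported in the free zone and small in a weighted $H^3$ norm.

We first extend global well-posedness, and the convergence to the wave, to an explicit class of data that may be arbitrarily large and are only $C^1\times C^0$. Uniqueness holds among all solutions with continuous velocity and pressure in $L^1_tBV_{x,\rm loc}$, whatever their congested set. We then show that the problem is ill-posed for general data, even close to the wave. Two such solutions can start from a $C^N$ perturbation of the free zone which is arbitrarily small in $W^{1,q}$, $q<\infty$, or from a perturbation of the congested zone which is arbitrarily small in piecewise $C^N$ norm. There is no external force and no collision, and both solutions satisfy the energy equality.
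\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{NS}
\begin{cases}
\p_t v-\p_x u=0,\\
\p_t u+\p_x p-\mu\,\p_x\big(\frac1v\p_x u\big)=0,\\
v\ge1,\quad p\ge0,\quad (v-1)p=0,\\
(v,u)_{|t=0}=(v^0,u^0),
\end{cases}
\end{equation}
on the real line, with $(v,u)\to(v_\pm,u_\pm)$ as $x\to\pm\infty$, where $v_-=1<v_+$ and $u_->u_+$. Here $x$ is the Lagrangian mass coordinate, $v$ the specific volume and $u$ the velocity. The fluid is pressureless in the free zone $\{v>1\}$. In the congested zone $\{v=1\}$, the pressure $p$ prevents further compression.

Weak solutions of such constrained systems were obtained as singular limits by Lions and Masmoudi \cite{LM} and by Bresch, Perrin and Zatorska \cite{BPZ}. Travelling waves joining a congested state to a free one were constructed in \cite{DP0}. Our starting point is the paper \cite{DP} of Dalibard and Perrin. They treat data which are congested exactly on $\R_-$, have weighted $H^3$ regularity on $\R_+$, and satisfy a second order compatibility condition as well as $\p_xv^0(0^+)>0>\p_xu^0(0^+)$. These are their hypotheses (H1)--(H5). They prove local well-posedness among solutions with one interface. For small perturbations of the wave, they show that the solution is global and converges to the wave \cite[Theorem 2.3]{DP}. Perturbations of the congested zone are left open in \cite[Remark 2.5]{DP}.

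Two other lines of work are relevant here. A solution with one interface solves a problem of supercooled Stefan type. For that problem, it is classical that the speed of the interface is controlled as long as the undercooling near the interface stays below the latent heat; see \cite{FP,CK}, and \cite{DNS} for the theory beyond blow-up. We use a barrier of this kind. On the other hand, \eqref{NS} is a second order dynamics with a unilateral constraint. In such systems uniqueness may be lost at a collision if no impact law is prescribed; see \cite[Appendix C]{P} for the constrained Euler equations. For a particle, it may be lost even with an impact law, under a smooth force that oscillates infinitely often. This goes back to Bressan and Schatzman; see \cite{Sch,Bal}. The alternation of contact and flight in these examples inspired our construction, but \eqref{NS} has no force and our solutions have no impact.

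The present paper has two main results. The first one replaces the smallness assumption of \cite{DP} by two one-sided conditions, which are met by the data of \cite[Theorem 2.3]{DP} and by data of any size. The second one shows that a well-posedness theorem without structural conditions is false, even for small data.

\section{Main results and strategy}

By a Galilean transformation and a scaling of $t$ and $x$, we assume without loss of generality that
\[
\mu=1,\qquad u_-=0,\qquad u_+=-1 .
\]
The travelling wave of \cite{DP0} then has speed $s=1/(v_+-1)$ and profile
\[
\bar v=1\ \text{ on }\R_-,\qquad \bar v'=s\bar v(v_+-\bar v)\ \text{ on }\R_+,\qquad \bar u=-s(\bar v-1),\qquad \bar p=s\mathbf 1_{x<0}.
\]
All our results concern the following class, in which the congested set is arbitrary.

\begin{defi}\label{def}
A \emph{regular solution} on $[0,T]$ is a distributional solution of \eqref{NS} such that $v,u$ are continuous and tend to $(v_\pm,u_\pm)$ as $x\to\pm\infty$ uniformly in $t$, $\p_xu\in L^2_{\rm loc}([0,T]\times\R)$, and $p\in L^1(0,T;BV_{\rm loc}(\R))$.
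\end{defi}

Regular solutions satisfy the local energy equality (Lemma \ref{lem:renorm}). Let $w^0=u^0-\p_x\ln v^0$ be the initial effective velocity. We set
\[
W^0(x):=\int_0^x(w^0+1)\quad(x\ge0),\qquad \kappa:=\inf_{x>0}\,(-w^0),
\]
and we measure the failure of $w^0$ to be nondecreasing by
\begin{equation}\label{defect}
D:=\inf\Big\{\sup\rho\ :\ \rho\in W^{1,\infty}(\R_+),\ \rho\ge0,\ \rho''+\tfrac14(\rho')^2\le\p_xw^0\ \text{ in }\mathcal D'(0,\infty)\Big\}.
\end{equation}
Our assumptions are the following.
\begin{enumerate}[({A}1)]
\item \emph{Partially congested data:} $(v^0,u^0)$ is continuous on $\R$ and equal to $(1,0)$ on $\R_-$, and $v^0\in C^1([0,\infty))$. As $x\to+\infty$, $(v^0,u^0,w^0)\to(v_+,-1,-1)$ and $W^0$ has a finite limit.
\item \emph{Sign of the velocity:} $u^0\le0$.
\item \emph{Control of the effective velocity:} there is $c>0$ such that $|u^0|\le c\ln v^0$ and $cD<\kappa$.
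\end{enumerate}

\begin{thm}[Global well-posedness for large data]\label{thm:glob}
Assume (A1)--(A3). Then \eqref{NS} has exactly one regular solution on each interval $[0,T]$. This solution is bounded on $\R_+\times\R$ and has the form $(v_s,u_s,p_s)(t,x-\tx(t))$, where $\tx\in C^1(0,\infty)$ is nondecreasing and globally Lipschitz. For $x<0$, $v_s=1$, $u_s=0$, and $p_s$ depends only on $t$. For $x>0$,
\begin{equation}\label{lower}
\ln v_s(t,x)\ge\Big(\frac\kappa c-D\Big)(1-e^{-cx})>0 .
\end{equation}
Moreover, as $t\to+\infty$,
\begin{equation}\label{conv}
|\tx'(t)-s|+\|(v_s,u_s,p_s)(t)-(\bar v,\bar u,\bar p)\|_{L^\infty(\R)}\longrightarrow0 .
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Assume (A1). Theorem \ref{thm:glob} applies in each of the following cases.
\begin{enumerate}[(i)]
\item $w^0$ is nondecreasing on $\R_+$, and $0\le-u^0\le c\ln v^0$ for some $c$.
\item $0\le-u^0\le c\ln v^0$, and $w^0-W'$ is nondecreasing on $\R_+$ for some $W\in W^{1,\infty}(\R_+)$ such that
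\[
I:=\int_0^\infty x\,W'(x)^2\,dx\le1,\qquad c\,(\osc W+I)<\kappa .
\]
\item For a constant $\delta_0>0$ depending only on $v_+$,
\[
\|(v^0-\bar v,u^0-\bar u)\|_{W^{1,\infty}(\R_+)}+\|W^0\|_{L^\infty(\R_+)}+\|\sqrt x\,(w^0+1)\|_{L^2(\R_+)}\le\delta_0 .
\]
This case contains the small data of \cite[Theorem 2.3]{DP}.
\end{enumerate}
\end{cor}

There is no smallness in (i). For instance, when $w^0\equiv-1$, the function $\ln v^0$ may be any $C^2$ function, positive for $x>0$, with slope at most $1$, slope $1$ at the origin, and the right behavior at infinity. It may be arbitrarily large on some intervals and arbitrarily close to $0$ on others.

Our second result shows that (A2) cannot be removed, that $W^{1,\infty}$ cannot be replaced in (iii) by any $W^{1,q}$ with $q<\infty$, and that the perturbation cannot be allowed to enter the congested zone.

\begin{thm}[Non-uniqueness]\label{thm:nu}
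Let $N\ge3$, $1\le q<\infty$ and $\ep>0$. There are continuous data of each of the two kinds below for which \eqref{NS} has two regular solutions on some interval $[0,T]$, and these solutions differ on every interval $[0,T']$, $T'>0$.
\begin{enumerate}[(a)]
\item The perturbation $(v^0-\bar v,u^0-\bar u)$ is supported in $[0,1]$, belongs to $C^N([0,\infty))$, and has $W^{1,q}$ norm at most $\ep$. Moreover $w^0\equiv-1$ on $\R_+$, and (A1), (A3) hold. So do (H1)--(H5) of \cite{DP}, with the one exception that $\p_xu^0(0^+)=0$.
\item The perturbation is supported in $[-2,-1]$, and its $C^N([-2,-1])$ norm is at most $\ep$.
\end{enumerate}
\end{thm}

The condition on $D$ cannot be removed either. In particular, \cite[Theorem 2.3]{DP} is false for general large data.

\begin{prop}\label{prop:nucl}
Let $w^0\in C^\infty([0,\infty))$ be negative, equal to $-1$ for large $x$, and not nondecreasing. There are data with this effective velocity, satisfying (A1), (A2) and (H1)--(H5), for which no global regular solution has a half-line as congested set at all times.
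\end{prop}

Let us describe the strategy. For Theorem \ref{thm:glob}, we replace the energy method of \cite{DP} by a maximum principle. If $\rho$ is as in \eqref{defect}, then $u+c(\ln v+\rho)$ is a supersolution of the equation satisfied by $u$ in the free zone. Its sign rules out both a new congested zone and a blow-up of $\tx'$. Uniqueness rests on the fact that the free volume $\int_{-\infty}^x(v-1)$ does not increase in time.

For Theorem \ref{thm:nu}, the initial velocity oscillates near $x=0$. In each time interval $[4^{-k},4^{1-k}]$, it first pulls on the congested half-line and then pushes on it. If the pull opens the half-line, the push closes it abruptly. The closing leaves a residual pressure which defeats the next pull, but not the one after it. Hence the half-line opens in every other interval, and the two parities of $k$ give two solutions.

\begin{rmk}[What is not proved]
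The $H^3$ bound of \cite[Theorem 2.3]{DP} has no counterpart at our level of regularity. The solutions of Theorem \ref{thm:nu} are built only on a short time interval. We do not decide whether data satisfying all of (H1)--(H5), but not (A2)--(A3), can lose uniqueness after the solution with one interface has broken down.
\end{rmk}

Section \ref{sec:ex} contains the existence part of Theorem \ref{thm:glob}, and Section \ref{sec:un} the rest of its proof. Theorem \ref{thm:nu} is proved in Section \ref{sec:nu}. Corollary \ref{cor} and Proposition \ref{prop:nucl} are proved in the Appendix.

\subsubsection*{Notation.}
We write $x_+=\max(x,0)$, except in the symbols $u_+,v_+$. We use freely the solvability, the local $W^{2,1}_q$ and Schauder estimates, and the maximum principles for uniformly parabolic equations \cite{LSU}. Two elementary facts will also be used repeatedly.
\begin{enumerate}[(E1)]
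\item If $\p_xf$ is bounded and $\p_tf=\p_xG_1+G_2$ with $G_1,G_2$ bounded, then $|f(t,x)-f(t',x)|\le C|t-t'|^{1/2}$ for $|t-t'|\le1$. To see this, average over $[x,x+|t-t'|^{1/2}]$.
\item If $z$ is continuous, $\p_x^2z\le C$, and $z(t_0,\cdot)$ is differentiable at $x_0$, then $\p_xz$ is continuous at $(t_0,x_0)$.
\end{enumerate}
Finally, we set
\[
z^0(x)=\int_0^xu^0,\qquad \zeta^0(x)=\int_0^xw^0,\qquad\text{so that}\quad \ln v^0=z^0-\zeta^0 .
\]

\section{Existence of global solutions}\label{sec:ex}

Assume (A1)--(A3). Let $M=\|u^0\|_\infty+\|w^0\|_\infty$ and $\ell^*=\sup\ln v^0+\osc W^0$. Choose $\rho$ as in \eqref{defect} with $c\sup\rho<\kappa$. Adding a small constant, we may assume $\inf\rho>0$. Next choose $d>0$ small, then $A$, then $\Lambda$ large, so that
\begin{equation}\label{const}
A<\kappa e^{-Md},\qquad c(Md+\sup\rho)\le A(1-e^{-\Lambda d}),\qquad \Lambda e^{-Md}\ge \frac{A\Lambda}\kappa+M .
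\end{equation}
We truncate the pressure at the level $P:=A\Lambda$, and we replace $1/v$ by
\[
a=\Theta(\ell):=\exp\big(-\min(\ell_+,\ell^*)\big),
\]
where $\ell$ stands for $\ln v$. Put $\cL=\p_t-\p_x(a\,\p_x\,\cdot)$.

\subsection{The truncated problem}

\begin{lem}\label{lem:trunc}
Let $T>0$. There are a Lipschitz function $\tx$ with $\tx(0)=0$, and bounded continuous functions $u,\ell$ on $\Omega=\{0\le t\le T,\ x\ge\tx(t)\}$ with initial values $u^0,\ln v^0$, such that $\p_xu$ is continuous for $t>0$ and
\begin{equation}\label{trunc1}
\cL u=0,\qquad \p_t\ell=a\,\p_xu,\qquad \p_x\ell=u-w^0,\qquad \inf u^0\le u\le0 .
\end{equation}
On $x=\tx(t)$, setting $p_s(t):=-a\,\p_xu\ge0$, we have
\begin{equation}\label{trunc2}
u=0,\qquad \ell=-\int_0^t(p_s-P)_+,\qquad \tx'=\frac{\min(p_s,P)}{|w^0(\tx)|}.
\end{equation}
\end{lem}

\begin{proof}
Consider the pairs $(\tx,\ell_s)$ with the following properties: $\tx(0)=0$ and $0\le\tx'\le P/\kappa$; the function $\ell_s$ on $[0,T]\times\R_+$ equals $\ln v^0$ at $t=0$, is $M$-Lipschitz in $x$, and is $\frac12$-H\"older in $t$ with a constant $C_T$ fixed below. They form a convex set, compact for locally uniform convergence.

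Given such a pair, let $a=\Theta(\ell_s(t,x-\tx(t)))$, so that $e^{-\ell^*}\le a\le1$ and $|\p_xa|\le M$. Let $u$ be the bounded solution of $\cL u=0$ in $\Omega$ with initial value $u^0$ and boundary value $0$. In the variable $x-\tx(t)$, the leading coefficient is H\"older continuous and the drift is bounded. Hence $u$ is continuous and $\inf u^0\le u\le0$. Moreover $\p_xu$ is H\"older continuous up to the boundary for $t>0$, with $|\p_xu|\le Ct^{-1/2}$.

Since $\tx$ is nondecreasing, we can define $\ell=\ln v^0+\int_0^ta\,\p_xu$ in $\Omega$. Then $\p_x\ell=u-w^0$, so $|\p_x\ell|\le M$. Applying (E1) to $\p_t\ell=\p_x(au)-u\,\p_xa$, we find that $\ell(t,\tx(t)+x)$ is $\frac12$-H\"older in $t$ with a constant independent of $C_T$. We take this constant as $C_T$. Define also $\widetilde y$ by
\[
\zeta^0(\widetilde y(t))=-\int_0^t\min(p_s,P).
\]
Since $w^0\le-\kappa$, we have $0\le\widetilde y'\le P/\kappa$.

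The map $(\tx,\ell_s)\mapsto(\widetilde y,\ell(t,\tx(t)+x))$ therefore preserves our set. It is continuous, by the estimates above and uniqueness for the linear problem. Schauder's theorem gives a fixed point. For this fixed point, $z=\ell+\zeta^0$ satisfies $\p_xz=u=0$ and $\p_tz=-p_s$ on the boundary. Thus $z(t,\tx(t))=-\int_0^tp_s$, which gives \eqref{trunc2}.
\end{proof}

\subsection{Removal of the truncations}

\begin{lem}\label{lem:remove}
The solution of Lemma \ref{lem:trunc} satisfies $p_s\le P$ and
\[
\Big(\frac\kappa c-\sup\rho\Big)\big(1-e^{-c(x-\tx(t))}\big)\le\ell\le\ell^* .
\]
\end{lem}

\begin{proof}
We have $\p_xa=-\vartheta a\,\p_x\ell$ for a measurable function $\vartheta$ with values in $[0,1]$. By \eqref{trunc1} and \eqref{defect}, in the sense of distributions,
\begin{equation}\label{key}
\cL(\ell+\rho)=a\,\p_x(w^0-\rho')+\vartheta a\,\p_x\ell\,(\p_x\ell+\rho')
\ge \frac{1-\vartheta}4a(\rho')^2+\vartheta a\Big(\p_x\ell+\frac{\rho'}2\Big)^2\ge0 .
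\end{equation}
Let $[0,T_1]$ be the largest interval on which $\ell(t,\tx(t))\ge-\inf\rho$. For $t\le T_1$, the bounded supersolution $u+c(\ell+\rho)$ is nonnegative on the parabolic boundary. Hence
\begin{equation}\label{cone}
-u\le c(\ell+\rho).
\end{equation}

Consider the strip $0\le x-\tx(t)\le d$, $t\le T_1$. There $\ell\le Md$ by \eqref{trunc2}, so $a\ge e^{-Md}$. By \eqref{const}, the function $B=A(1-e^{-\Lambda(x-\tx(t))})$ satisfies
\[
\cL B=(a\Lambda-\tx'-\p_xa)\,\p_xB\ge0 .
\]
We have $-u\le B$ on the lateral sides, by \eqref{cone} and \eqref{const}. At $t=0$ we have $-u^0\le cMx\le B$, by concavity of $B$. Therefore $-u\le B$ in the strip, and $p_s\le A\Lambda=P$. By \eqref{trunc2}, $\ell(t,\tx(t))=0$ on $[0,T_1]$. It follows that $T_1=T$.

Now \eqref{cone} gives $\p_x\ell=u-w^0\ge\kappa-c\sup\rho-c\ell$, and the lower bound follows by integration from $\tx(t)$. Finally, $y:=\ell+W^0$ satisfies
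\begin{equation}\label{y}
\p_ty=a\,\p_x^2y,\qquad \p_xy=u+1,\qquad y=W^0\ \text{ on }x=\tx(t).
\end{equation}
The maximum principle gives $y\le\sup\ln v^0+\sup W^0$, and so $\ell\le\ell^*$.
\end{proof}

Set $(v,p)=(e^\ell,0)$ for $x>\tx(t)$, and $(v,u,p)=(1,0,p_s(t))$ for $x<\tx(t)$. Then $a=1/v$ in $\Omega$. The functions $v$, $u$ and $\p_xu/v-p$ are continuous across the interface, so \eqref{NS} holds. The local energy estimate for $\cL u=0$ gives $\p_xu\in L^2_{\rm loc}$ up to $t=0$. With $y_\infty=\ln v_++W^0(\infty)$, comparison yields, for every $\ep>0$,
\begin{equation}\label{far}
|y-y_\infty|+|u+1|\le\ep+C_\ep e^{(1+M)t-x}\quad\text{in }\Omega .
\end{equation}
We have thus built a regular solution on every $[0,T]$, with bounds independent of $T$. By the uniqueness proved next, it does not depend on $T$ or $\rho$, and \eqref{lower} follows.

\section{Uniqueness and stability}\label{sec:un}

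\subsection{Uniqueness of regular solutions}

\begin{lem}\label{lem:renorm}
Let $(v,u,p)$ be a regular solution and $\sigma=\p_xu/v-p$. For all $j\in C^2(\R)$,
\[
\p_tj(u)-\p_x\big(j'(u)\sigma\big)+j''(u)\frac{(\p_xu)^2}v=0 .
\]
In particular, $\inf u^0\le u\le\sup u^0$.
\end{lem}

\begin{proof}
Mollify the momentum equation in $x$ and test it with $j'(u^\ep)\varphi$, where $\varphi$ is smooth with compact support. Since $u^\ep\to u$ uniformly and $\p_xp$ is a locally finite measure, the pressure term converges to $\langle\p_xp,j'(u)\varphi\rangle$. For almost every $t$, we may integrate by parts in $x$. The product $p\,\p_xu$ vanishes, because $\p_xu=\p_tv=0$ almost everywhere on $\{v=1\}$. The other terms pass to the limit directly.

For the upper bound, take $j\ge0$ convex and vanishing exactly on $(-\infty,\sup u^0+\delta]$. Then $j(u)$ has compact support and a nonincreasing integral, so it vanishes. The lower bound is similar.
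\end{proof}

Let $(v,u,p)$ be any regular solution with data satisfying (A1)--(A3). As in \cite{KS}, we introduce the potential $z=z^0+\int_0^t\sigma$. It is continuous, $\p_xz=u$, and
\[
\ln v=z-\zeta^0+\pi,\qquad \pi:=\int_0^tp .
\]
For each $x$, the function $\pi(\cdot,x)$ is nondecreasing, and it is locally constant where $v>1$. Considering the last time at which $v(\cdot,x)=1$, we obtain Skorokhod's formula
\begin{equation}\label{sko}
\pi(t,x)=\max_{t'\le t}\big(\zeta^0(x)-z(t',x)\big)_+ .
\end{equation}
The function $X=\int_{-\infty}^x(v^0-1)+\int_0^tu$ is $C^1$ and tends to $0$ as $x\to-\infty$. It satisfies $\p_xX=v-1\ge0$, and $\p_tX=u\le0$ by Lemma \ref{lem:renorm} and (A2).

Suppose that $(v,u,p)$ agrees up to time $t_0\ge0$ with the solution of Section \ref{sec:ex}, and let $x_0=\tx(t_0)$. It suffices to show that they agree a little longer.

\medskip
$\rhd$ \emph{There is only one interface.} For $t\ge t_0$ and $x\le x_0$, we have $0\le X(t,x)\le X(t_0,x)=0$, so $v=1$. By continuity, there are $x_1>x_0$ and $t_1>t_0$ such that, for $t\in[t_0,t_1]$, $v>1$ on $[x_1,\infty)$ and $u\ge-\kappa/2$ on $[x_0,x_1]$. In particular $\pi=0$ on $[x_1,\infty)$.

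On $[x_0,x_1]$ we have $\p_x(\zeta^0-z)\le-\kappa/2$. Hence $\max_{t_0\le t'\le t}(\zeta^0-z(t',\cdot))$ has a unique zero $\alpha(t)\in[x_0,x_1)$, which is continuous and nondecreasing in $t$. By \eqref{sko}, $\pi>0$ on $[x_0,\alpha(t))$ and $\pi=0$ on $[\alpha(t),\infty)$.

If $v(t,\alpha(t))>1$, then $\pi$ is independent of time near that point, so $\alpha$ is constant near $t$. The Stieltjes measure $d\alpha$ is therefore carried by the times at which $v(t,\alpha(t))=1$. Consequently
\[
d\big[X(t,\alpha(t))\big]=u\,dt+(v-1)\,d\alpha=u\,dt\le0 .
\]
Thus $X(t,\alpha(t))=0$, that is, $v=1$ for $x\le\alpha(t)$. So $\pi\ln v=0$, which means that
\begin{equation}\label{graph}
\ln v=(z-\zeta^0)_+\qquad\text{for }t\le t_1 .
\end{equation}

$\rhd$ \emph{Comparison of the two solutions.} Both solutions satisfy \eqref{graph}. Denote their differences by $\delta v,\delta z,\delta X$. Then $\delta v\,\delta z\ge0$ everywhere. For $x>x_1$, the function $\delta z=\delta(\ln v)$ is bounded and $\delta v\,\delta z\ge(\delta z)^2$. Moreover $\p_t\delta X=\p_x\delta z$, $\p_x\delta X=\delta v$, and $\delta X=0$ for $x\le x_0$. With $\chi=e^{-(x-x_1)_+}$,
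\[
\frac12\frac d{dt}\int_\R(\delta X)^2\chi=-\int_\R\delta v\,\delta z\,\chi+\int_{x_1}^\infty\delta X\,\delta z\,\chi\le\frac14\int_\R(\delta X)^2\chi .
\]
Hence $\delta X=0$ on $[t_0,t_1]$. So $v$ and $u$ agree, and then so do $z$, $\pi$ and $p$.

\subsection{Long time behavior}

For $t\ge1$, the functions $v_s,u_s,\p_xu_s$ are bounded and uniformly H\"older continuous on $x\ge0$. Along a subsequence of any sequence $t_j\to\infty$, the time translates of $(v_s,u_s,\p_xu_s)$ therefore converge locally uniformly to some $(\hat v,\hat u,\p_x\hat u)$. Those of $\tx'$ converge weakly-$*$ to some $\hat b$. We have $\hat{\cL}\hat u=0$, where
\[
\hat{\cL}=\p_t-\hat b\,\p_x-\p_x(\hat v^{-1}\p_x\,\cdot).
\]

\emph{The interface keeps moving.} By \eqref{trunc1}, $\int_0^Ru_s\,dx\le\ell^*-\kappa R$ for all $R$. Thus $\hat u(0,\cdot)\le0$ is not identically zero, and Hopf's lemma gives $\p_x\hat u(0,0)<0$. As the sequence is arbitrary, $\liminf_{t\to\infty}p_s>0$. By \eqref{trunc2}, $\tx'\ge\lambda>0$ for $t\ge t_0$, for some $\lambda,t_0$.

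\emph{The far field is uniform in time.} Since $a\le1$, the function $e^{-\lambda(x-\tx(t))}$ is a supersolution of \eqref{y} for $t\ge t_0$. Hence
\[
|y-y_\infty|\le\ep+C_\ep e^{-\lambda(x-\tx(t))}\qquad(t\ge t_0)
\]
for every $\ep>0$. Recall that $\p_xy=u+1$ and that $\p_x^2y$ is bounded. It follows that $(v_s,u_s)\to(v_+,-1)$ as $x\to\infty$, uniformly for $t\ge t_0$.

\emph{Identification of the limit.} The function $q=u_s+s(v_s-1)$ vanishes at $x=0$, and it tends to $0$ at infinity uniformly in time. Suppose that $\limsup_{t\to\infty}\|q(t)\|_\infty>0$. Then some limit $\hat q$ attains a positive maximum or a negative minimum at an interior point. But $\cL v=\p_xw^0$, $w^0\to-1$ at infinity, and $\tx(t)\to\infty$. So $\hat{\cL}\hat q=0$, which contradicts the strong maximum principle.

Therefore $\|q(t)\|_\infty\to0$. This implies that, uniformly on $\R_+$,
\[
\p_xv_s=v_s\big(u_s-w^0(\cdot+\tx)\big)=sv_s(v_+-v_s)+o(1),\qquad v_s(t,0)=1 .
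\]
Hence $v_s\to\bar v$ locally uniformly, and then uniformly by the far field estimate. So $u_s\to\bar u$ uniformly. By interpolation, $p_s\to-\bar u'(0^+)=s$, and \eqref{trunc2} gives $\tx'\to s$. The proof of Theorem \ref{thm:glob} is complete. \qed

\section{Non-uniqueness}\label{sec:nu}

We shall glue together solutions of the elliptic-parabolic equation
\begin{equation}\label{EP}
\p_tv=\p_x^2z,\qquad v=\exp\big((z-\zeta)_+\big),
\end{equation}
where the \emph{floor} $\zeta=\zeta(x)$ is given. Equations of this type are familiar from partially saturated porous media \cite{vDP}. Since $\ln v=z-\zeta+(\zeta-z)_+$, the triple
\begin{equation}\label{triple}
v,\qquad u=\p_xz,\qquad p=\p_t(\zeta-z)_+
\end{equation}
solves \eqref{NS} as long as $p$ is a nonnegative function. When the pressure is about to change sign, we lower the floor.

\subsection{A linear model}

Let $\gamma\ge N$ be a large constant, and set
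\[
J=8^\gamma,\qquad\tau=J^{-2},\qquad t_c=4-\frac\tau2,\qquad t^*=16(1+\tau),\qquad g(t)=(t-1+\tau)^{-3/2}.
\]
Note that $g\ge\frac18$ on $[1,4]$ and $\int_1^4g\le2J$. Let $K$ be the heat kernel on $\R$.

\begin{lem}\label{lem:H}
There is a real trigonometric polynomial $Q$ of period $\ln2$ with the following property. Let $H(x)=x^{2\gamma}Q(\ln x)$, $h(t)=K(t)*H(|\cdot|)$ and $f(t)=\p_th(t,0)$. Then
\begin{enumerate}[(F1)]
\item $f<2g$ on $[1,4]$, $f>g$ on $[1+\tau,4-\tau]$, $f(1)<0$ and $\int_1^4f<0$;
\item $f'>0$ at every point of $[1,1+\tau]$ where $|f|\le\frac18$;
\item $f'<-1$ on $[4-\tau,4]$, and $\int_{4-\tau}^{t_c}(t_c-t)f(t)\,dt<-16J$.
\end{enumerate}
\end{lem}

\begin{proof}
Among the $C^1$ functions on $(0,\infty)$ with $f(4t)=4^{\gamma-1}f(t)$, these conditions define an open set for the $C^1([1,4])$ norm. This set is not empty: take $f=\frac32g$ on $[1+\tau,4-\tau]$, let $f$ fall steeply enough on $[4-\tau,4]$, and complete it on $[1,1+\tau]$. By Fej\'er's theorem, it contains a real finite combination of the powers $t^{\nu-1}$, $\nu\in\gamma+\frac{i\pi}{\ln2}\mathbb Z$. It remains to note that
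\[
\big(K(t)*|x|^{2\nu}\big)(0)=\pi^{-1/2}\,\Gamma(\nu+\tfrac12)\,(4t)^\nu,
\]
and that the coefficient does not vanish.
\end{proof}

We have $h(4t,2x)=4^\gamma h(t,x)$. For a bounded function $E$ on $\R_+$, define
\[
h_E(t,x)=h(t,x)-2\int_0^t\p_tK(t-t',x)E(t')\,dt'\qquad(x\ne0).
\]
If $E$ is Lipschitz and $E(0)=0$, this is the unique polynomially bounded solution of the heat equation on $\R_+$ with initial value $H$ and with $\p_xh_E(t,0^+)=E'(t)$. At times beyond the support of $E$, the function $h_E$ is a smooth even solution of the heat equation on $\R$, and
\begin{equation}\label{FE}
F_E(t):=\p_th_E(t,0)=f(t)-\frac3{4\sqrt\pi}\int E(t')(t-t')^{-5/2}dt' .
\end{equation}
Below, $E$ will be the free volume contained in $\R_-$, and the integral in \eqref{FE} will be the residual pressure. We need two classes of such histories:
\begin{align*}
\cE_1&=\{E:\ \operatorname{supp}E\subset[0,\tfrac14],\ \ 0\le E\le5J\,16^{-\gamma}\},\\
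\cE_2&=\{E:\ \operatorname{supp}E\subset[0,t_c],\ \ 0\le E\le5J,\ \ E\ge J/4\text{ on }[3,4-\tau]\}.
\end{align*}

\begin{lem}\label{lem:lin}
The following holds if $\gamma$ is large enough.

\emph{(a)} Let $E\in\cE_1$. Then $F_E$ has exactly two zeros in $[1,4]$, namely $T_E\in(1,1+\tau)$ and $t_1\in(4-\tau,t_c)$. They are simple, $F_E>0$ between them, and $F_E'\le-\frac12$ on $[t_1,4]$.

Let $Y$ solve the heat equation on $\R$ with $Y(T_E,x)=h_E(T_E,x_+)$, and let $m=Y(T_E,0)$. Then $\p_tY(t,0)=F_E(t)/2$. There is $t_b\in(t_1,t_c)$ such that $Y(t,0)-m$ is positive on $(T_E,t_b)$ and negative on $(t_b,4]$. Moreover,
\begin{equation}\label{Yest}
\int_{T_E}^{t_c}(Y(t,0)-m)\,dt\le-2J,\qquad
\frac J4\mathbf 1_{[3,4-\tau]}(t)\le\int_{\R_-}(Y-m)_+\,dx\le4J\quad(T_E\le t\le4).
\end{equation}

\emph{(b)} Let $E\in\cE_2$. Then $F_E<0$ on $[4,16]$ and $F_E(t^*)>0$. In $(16,t^*)$, $F_E$ has exactly one zero, which is simple.
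\end{lem}

\begin{proof}
(a) Since $J16^{-\gamma}=2^{-\gamma}$, \eqref{FE} gives $f-\frac1{16}\le F_E\le f$ and $f'\le F_E'\le f'+\frac1{16}$ on $[1,4]$. By (F1) and (F3),
\[
\int_{T_E}^{t_c}(t_c-t)F_E(t)\,dt\le12J-16J .
\]
Together with (F1)--(F3), this gives the claims on $F_E$. By uniqueness for the heat equation,
\begin{equation}\label{refl}
Y(t,x)+Y(t,-x)=h_E(t,x)+m .
\end{equation}
Hence $\p_tY(t,0)=F_E/2$. The first inequality of \eqref{Yest} and the existence of $t_b$ follow.

On $\R_-$, $Y-m$ has initial value $0$ and boundary value at most $2J$. So $\int_{\R_-}(Y-m)_+\le4J\sqrt{3/\pi}\le4J$. For $3\le t\le4-\tau$,
\[
\int_{\R_-}(Y-m)\,dx=\frac1{\sqrt\pi}\int_{T_E}^t\sqrt{t-t'}\,F_E(t')\,dt'\ge\frac1{2\sqrt\pi}\int_{1+\tau}^2g\ge\frac J4 .
\]

(b) For $t\in[4,16]$, there are absolute constants $c_1,c_2>0$ such that
\[
\frac3{4\sqrt\pi}\cdot\frac J4\int_3^{4-\tau}(t-t')^{-5/2}dt'\ge c_1J(t-4+\tau)^{-3/2}\ge c_2\,8^\gamma g(t/4).
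\]
On the other hand, $f(t)=4^{\gamma-1}f(t/4)<4^\gamma g(t/4)$. So $F_E<0$ on $[4,16]$. Finally, $\hat E(t)=16^{-\gamma-1/2}E(16t)$ belongs to $\cE_1$, and $F_E(16t)=16^{\gamma-1}F_{\hat E}(t)$. We conclude by (a).
\end{proof}

We now fix $\gamma$ and $H$. The signs just obtained will be read on a parabola $\Sigma=\{x=r\sqrt t\}$, which stays away from the interfaces. Let $T_*\in(1,1+\tau)$ be the first zero of $f$ in $[1,4]$, and put $t_1'=(t_1+t_b)/2$.

\begin{lem}\label{lem:r}
There is $r\in(0,1)$ such that $h(T_*,\cdot)$ is convex on $[0,r\sqrt{T_*}]$ and the following holds.
\begin{enumerate}[(i)]
\item For $E\in\cE_1$, $\p_tY_{|\Sigma}$ is positive at $T_E$ and negative at $t_1'$. It has exactly one zero in between, which is simple.
\item For $E\in\cE_1$ and $t\in[t_1',4]$, we have $\p_th_E(t,r\sqrt t)+|F_E(t)|\erfc(r/2)<0$.
\item For $E\in\cE_2$, $(\p_th_E)_{|\Sigma}$ has exactly one zero in $[4,t^*]$. It is simple and lies in $(16,t^*)$.
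\end{enumerate}
\end{lem}

\begin{proof}
The sets $\cE_i$ are weakly-$*$ compact. On the time intervals considered, $E\mapsto h_E$ is continuous from them into $C^\infty_{\rm loc}$. All the bounds below are therefore uniform in $E$, including a positive lower bound for $t_b-t_1$.

Since $h_E$ is even, $\p_th_E(t,r\sqrt t)=F_E(t)+O(r^2)$ in $C^1$. This gives (iii). It also gives (ii), because $F_E$ is negative and bounded away from $0$ on $[t_1',4]$, and $1-\erfc(r/2)\sim r/\sqrt\pi$.

Next, $\p_x^2\p_th_E(T_E,0)=F_E'(T_E)>0$. So for some $\delta>0$ we have $F_E'>0$ and $\p_th_E(t,x)>F_E(t)\ge0$ when $T_E\le t\le T_E+\delta$ and $0<x\le\delta$. For $E=0$, this gives the convexity of $h(T_*,\cdot)$. At the same times, the maximum principle on $\R_-$ gives $\p_tY(t,-x)\le F_E(t)/2$, so $\p_tY(t,x)>0$ by \eqref{refl}. On $[T_E+\delta,t_1']$, we have $\p_tY_{|\Sigma}=F_E/2+O(r)$ in $C^1$. This proves (i).
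\end{proof}

\subsection{Construction by stages and a priori estimates}

Until Section \ref{ssec:concl}, we consider any data such that $z^0$ has bounded first and second derivatives, $\zeta^0$ is Lipschitz, $z^0-\zeta^0$ is nonnegative and bounded, and, for some $\eta>0$,
\begin{equation}\label{data}
z^0=\zeta^0=0\ \text{ on }\R_-,\qquad z^0=H,\quad\zeta^0=-x,\quad|H'|\le\tfrac14\ \text{ on }[0,3\eta].
\end{equation}
For $-\eta<m\le0$, we use the floor $\zeta_m$ equal to $\min(m,-x)$ for $x\le\eta$, and to $\zeta^0$ for $x\ge\eta$. It has a corner at $x=|m|$. We call $z(T,\cdot)$ a \emph{release state} of level $m$ if
\[
z=m\ \text{ on }(-\infty,|m|],\qquad z>-x\ \text{ on }(|m|,\eta],\qquad z\ \text{ is convex on }(-\infty,r\sqrt T].
\]

Choose smooth convex functions $b_n$, $n\ge2$, with $b_n=\exp$ on $\R_+$ and $b_n'=1/n$ on $(-\infty,-1/n]$. From a release state, we solve the uniformly parabolic problems
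\begin{equation}\label{approx}
\p_tb_n(z_n-\zeta_m)=\p_x^2z_n\quad(t>T,\ x\in\R),\qquad z_n(T)=z(T).
\end{equation}
A \emph{stage} is a pointwise limit $z$ of a subsequence of $(z_n)$. A \emph{chain} is a finite succession of stages. Each stage but the last is stopped at a time $T'$ at which the left limit $z(T')$ is a release state of some level $m'\le m$. The next stage starts from this state, with the floor $\zeta_{m'}$. This change of floor leaves $v$ unchanged.

A chain starts at a time $T_0=4^{-k_*}T_*$, where $k_*$ is a large integer, from the state
\[
z(T_0,x)=\chi(x)\,h\big(T_0,(x+m_0)_+\big)+(1-\chi(x))\,z^0(x),\qquad m_0=h(T_0,0).
\]
Here $\chi$ is a fixed cut-off, equal to $1$ for $x\le2\eta$ and to $0$ for $x\ge3\eta$. We have $m_0=\int_0^{T_0}f<0$ by (F1) and (F2), so this is a release state by Lemma \ref{lem:r}. As $k_*\to\infty$, it converges to $z^0$ in $C^1$, with bounded second derivatives.

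\begin{lem}\label{lem:apriori}
There are $t_0,C,L>0$, independent of the chain, such that the following holds for $t\le t_0$. Stages exist and solve \eqref{EP}, and
\begin{equation}\label{ap1}
|u|+v\le C,\qquad\p_tz\le C,\qquad\p_x^2z\le C .
\end{equation}
The function $v$ is uniformly Lipschitz in $x$ and $\frac12$-H\"older in $t$, and $\p_xu$ is uniformly bounded in $L^2_{\rm loc}$. For $x\le\eta$,
\begin{equation}\label{ap2}
|u|\le C(t+x_+^2)^{\gamma-1/2},\qquad|z|\le C(t+x_+^2)^\gamma .
\end{equation}
Finally, $|u|\le\frac12$ for $x\le L\sqrt t$, and $v>1$ for $Ct^\gamma\le x\le3\eta$, hence near $\Sigma$.
\end{lem}

\begin{proof}
The functions $u_n=\p_xz_n$ and $\sigma_n=\p_tz_n$ satisfy
\begin{equation}\label{lineq}
\p_tu_n=\p_x\big(\p_xu_n/b_n'\big),\qquad b_n'\,\p_t\sigma_n-\p_x^2\sigma_n=-b_n''\sigma_n^2\le0 .
\end{equation}
So $\|u_n\|_\infty$ does not increase. Suppose that $\p_x^2z\le C_0v\mathbf 1_{z\ge\zeta_m}$ at the start of a stage, as is the case at time $T_0$. Then $\sigma_n\le C_0$, that is, $\p_x^2z_n\le C_0b_n'$. In the limit we recover the initial inequality with the same $C_0$, and it survives the change of floor. Thus $\ln v$ grows at rate at most $C_0$, and \eqref{ap1} holds.

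By (E1), the functions $b_n(z_n-\zeta_m)$ are equicontinuous. They exceed $1$ for $L\sqrt t\le x\le3\eta$ if $L$ is large, because $v(T_0,x)\ge1+x/2-C\sqrt{T_0}$ there. In particular, $z_n$ is locally bounded. As $z_n-C_0t$ is monotone in $t$ and Lipschitz in $x$, Helly's theorem gives a pointwise limit. It solves \eqref{EP}, and $b_n(z_n-\zeta_m)\to v$ locally uniformly.

For a cut-off $\varphi(x)\ge0$, the inequality $|\sigma_n|\le2C_0-\p_tz_n$ gives
\[
\frac d{dt}\int u_n^2\varphi+\frac1C\int(\p_xu_n)^2\varphi\le C\int|\varphi'|\,(2C_0-\p_tz_n).
\]
By semiconcavity, $u_n(t)\to u(t)$ almost everywhere. The integrated inequalities therefore pass to the limit and telescope along the chain. This bounds $\p_xu$ in $L^2_{\rm loc}$.

Now fix $\bar t\le t_0$. For $C_1,C_2$ large, the function
\[
C_1\big(\bar t+C_2t+(x-L\sqrt{\bar t}\,)_+^2\big)^{\gamma-1/2}
\]
is a supersolution of the first equation of \eqref{lineq} for $t\le\bar t$, $x\le2\eta$. Indeed, it is independent of $x$ for $x\le L\sqrt{\bar t}$, and elsewhere $1/b_n'$ is bounded and Lipschitz in $x$. It dominates $|u|$ at $t=T_0$ and at $x=2\eta$. Comparison on each stage gives the first bound of \eqref{ap2}.

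For $L\sqrt t\le x\le\eta$, it follows that
\[
\Big|\int_x^{2x}\big(v(t)-v(T_0)\big)\Big|\le Cx^{2\gamma+1}.
\]
So $|z(t)-z(T_0)|\le Cx^{2\gamma}$ at some point of $[x,2x]$. The bound on $u$ then gives the bound on $z$, and on $z_n$, for $0\le x\le\eta$. The maximum principle for \eqref{approx} extends it to $x<0$. The last assertions follow once $t_0$ is small.
\end{proof}

In a stage, the function $\Phi(t,x)=\int_T^t(z-m)\,dt'$ is bounded on $x\le|m|$ and satisfies $\p_x^2\Phi=v-1\ge0$ there. Hence
\begin{equation}\label{Phi}
\p_x\Phi(t,x)=\int_T^tu\,dt'=\int_{-\infty}^x(v-1)\,dx'\ge0\qquad(x\le|m|).
\end{equation}

The next lemma controls the sign of the pressure. It relies on Sturm's principle, in the following form (see \cite{Mat}). Consider a bounded solution of a linear uniformly parabolic equation with bounded coefficients, to the left of $\Sigma$. Its alternating signs at time $t$, read from left to right, form a subsequence of its signs on the parabolic boundary, read along the initial line and then up $\Sigma$. This holds because every nodal domain meets the parabolic boundary.

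\begin{lem}\label{lem:shape}
Consider a stage on $[T,t']$. Assume that $\p_tz_{|\Sigma}$ is positive at $T$, is nonzero at $t'$, and has at most two zeros, all simple.
\begin{enumerate}[(i)]
\item If there is no zero, then $z_n\ge m$ to the left of $\Sigma$ for large $n$.
\item If there is at most one zero, then $\min(z,m)$ is nonincreasing in $t$ to the left of $\Sigma$. Moreover, there is $\theta(t)\in[-\infty,r\sqrt t]$ such that $z(t,\cdot)$ is nondecreasing and at least $m$ on $(-\infty,\theta(t))$, and concave on $(\theta(t),r\sqrt t)$.
\item If there is a second zero $t_2$, then for some $T'\in[t_2,t']$ the function $\min(z,m)$ is nonincreasing in $t$ on $[T,T')\times(-\infty,|m|]$. If $T'<t'$, then $\max(z(T'),\zeta_m)$ is convex on $[|m|,r\sqrt{T'}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Near $\Sigma$, equation \eqref{approx} reads $\p_tz_n=e^{-z_n-x}\p_x^2z_n$ and its data are smooth. So $z_n\to z$ smoothly there, and for large $n$ the function $\sigma_n$ has the same signs as $\p_tz$ on $\Sigma$. Since $z(T)$ is convex, $\sigma_n\ge0$ to the left of $\Sigma$ up to the first zero. After that, Sturm's principle applies to \eqref{lineq}. The signs of $\sigma_n(t,\cdot)$ form a subsequence of $(+,-)$ up to the second zero, and of $(+,-,+)$ afterwards.

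Now $\sigma_n$ has the sign of $\p_x^2z_n$, and $z_n\to m$ as $x\to-\infty$. Therefore, \emph{if $z_n(t,x)<m$, then $\sigma_n(t,\cdot)$ is negative somewhere to the left of $x$}. This gives (i). Before the second zero, it gives $\sigma_n(t,x)\le0$ at such a point, and (ii) follows in the limit.

For (iii), let $T_n'$ be the first time after the second zero at which $\sigma_n\ge0$ on $[|m|,r\sqrt t]$. Put $T_n'=t'$ if there is no such time. Between the second zero and $T_n'$, a point $x\le|m|$ with $z_n<m$ has negative values of $\sigma_n$ on both sides. So $\sigma_n(t,x)\le0$. We let $T'$ be a limit point of $(T_n')$, and use the locally uniform convergence of $\max(z_n,\zeta_m)$.
\end{proof}

\subsection{Regularity of a complete stage}

We say that a solution of \eqref{EP} on $[T,T']$ with floor $\zeta_m$ is \emph{complete} if it satisfies the bounds of Lemma \ref{lem:apriori}, if $v(T)=1$ for $x\le|m|$, and if there are times $T<T_a<T_c<T'$ such that:
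\begin{enumerate}[(C1)]
\item $z(T_a,\cdot)\ge m$ on $(-\infty,|m|]$, and $v(T_a,\cdot)\not\equiv1$ on $\R_-$;
\item the conclusion of Lemma \ref{lem:shape}(ii) holds on $[T,T_c]$, and $\Phi(T_c,|m|)<0$;
\item $\min(z,m)$ is nonincreasing in $t$ on $[T,T')\times(-\infty,|m|]$.
\end{enumerate}

\begin{lem}\label{lem:reg}
For a complete solution, $z$ and $u$ are continuous on $(T,T']\times(-\infty,\eta]$, and $(v,u)\to(1,0)$ as $x\to-\infty$ uniformly in $t$. The pressure in \eqref{triple} is a nonnegative function for $x\le\eta$, and
\begin{equation}\label{pBV}
\|p\|_{L^1(T,T';BV(-R,\eta))}\le C_R\,(T')^{\gamma-1/2}.
\end{equation}
For $t\in[T_c,T']$, there is $\alpha(t)>|m|$ such that $z=-\alpha(t)$ on $(-\infty,\alpha(t)]$ and $z>-x$ on $(\alpha(t),\eta]$.
\end{lem}

\begin{proof}
\emph{Step 1: the congested set.} By \eqref{Phi} and (C2), $\Phi(T_c,x)<0$ for all $x\le|m|$. With (C3), this gives
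\begin{equation}\label{closed}
z<m\qquad\text{on }[T_c,T')\times(-\infty,|m|].
\end{equation}
Recall that $\p_x(z+x)\ge\frac12$ for $x\le L\sqrt t$. Using also (C2), we see that the set $\{x\le\eta:z<\zeta_m\}$ is either empty or an interval $(\beta(t),\alpha(t))$ containing $|m|$. It is empty before some time $T_b\ge T_a$ and nonempty after it. We put $\alpha=\beta=|m|$ when it is empty. By (C3), $\beta$ is nonincreasing, and it equals $-\infty$ from some time $T_\infty\le T_c$ on.

The function $\alpha$ is continuous, because $v$ is continuous and $v-1\ge(x-\alpha)/2$ on $[\alpha,L\sqrt t]$. To the left of $\beta$, the function $z-m\ge0$ solves a uniformly parabolic equation. For $t\ge T_b$, (C1) and the strong maximum principle give $v(t,x)>1$ for $x<\beta(t^-)$. On the other hand, $v(t,\cdot)=1$ on $(\beta(t^+),|m|]$ by continuity. So $\beta$ is continuous with values in $[-\infty,|m|]$.

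Between $\beta$ and $\alpha$ we have $\p_x^2z=\p_tv=0$, so that
\begin{equation}\label{affine}
z=-\alpha+U\,(x-\alpha),\qquad U=-\frac{\alpha-|m|}{\alpha-\beta}.
\end{equation}
When $\beta=-\infty$, this holds with $U=0$, since $z$ is bounded. Thus $z$ is continuous, and $U$ is continuous for $t>T_b$. The functions $\alpha$ and $(\zeta_m-z)_+$ are nondecreasing in $t$. This follows from (C2) before $T_c$, and from (C3) and \eqref{affine} after $T_c$.

\emph{Step 2: non-degeneracy.} Let $w$ be the slope of the floor, so $w=-1$ near $\alpha$ and $w=0$ near $\beta$. Near $\alpha$ we have $u-w\ge\frac12$. At a time in $(T_b,T_\infty)$, there is a point $x_1<\beta$ where $u<0$. At nearby times $u(t,x_1)\le-\delta<0$, by interior regularity. By (C2), $u\le-\delta$ on $[x_1,\beta]$ at those times. Thus $|u-w|$ is locally bounded below near each finite interface, for $t>T_b$.

\emph{Step 3: the interfaces.} On the free side of each interface, let $\xi(t,\cdot)$ be the inverse of $x\mapsto\ell=\ln v(t,x)$, defined for $0\le\ell\le\ell_0$. Then $1/\p_\ell\xi=u-w$, and
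\begin{equation}\label{hodo}
e^\ell\,\p_t\xi=\p_\ell\Big(\!-\frac1{\p_\ell\xi}\Big),\qquad \frac1{\p_\ell\xi}=U-w\ \text{ at }\ell=0 .
\end{equation}
This equation is uniformly parabolic, and $\p_t\xi\in L^2$ because $\p_xu\in L^2$. The function $G=1/\p_\ell\xi\in L^2_tH^1_\ell$ solves the uniformly parabolic equation $\p_t(-1/G)=\p_\ell(e^{-\ell}\p_\ell G)$ with continuous Dirichlet data. It is therefore continuous up to $\ell=0$. So $u$ is continuous for $T_b<t\le T'$. Up to time $T_b$, equation \eqref{EP} is uniformly parabolic, and continuity at $T_b$ follows from (E2).

Next, work near a time $t>T_b$ different from $T_\infty$. There $U$ is a Lipschitz function of the positions $\xi(t,0)$ of the finite interfaces. Let $\delta\xi$ be a difference quotient in time. Test its equation with $\varphi^2\delta\xi$, where $\varphi(t,\ell)$ is a cut-off, and sum over the interfaces. We get
\[
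\sum\iint\varphi^2|\p_\ell\delta\xi|^2\le C\sum\iint|\delta\xi|^2+C\sum\int(\varphi\,\delta\xi)^2_{|\ell=0}\,dt .
\]
The last term is absorbed by the trace inequality. Hence $\p_t\xi\in L^2_tH^1_\ell$ locally, and the finite interfaces are locally $H^1$ functions of time.

\emph{Step 4: the pressure.} For fixed $x$, the function $(\zeta_m-z)_+$ is continuous and nondecreasing in $t$. It is locally absolutely continuous away from $T_b$ and $T_\infty$, hence absolutely continuous. So $p$ is a nonnegative function. By \eqref{affine}, $p(t,\cdot)$ is affine on $(\beta,\alpha)$, with end values $U\beta'$ and $(1+U)\alpha'$, and it vanishes elsewhere. Its $BV(-R,\eta)$ norm is thus at most
\[
C_R\big(\alpha'+|U\beta'|\mathbf 1_{\beta>-R}+p(t,-R)\big).
\]
Integrating in time and using \eqref{ap2}, we obtain \eqref{pBV}.

\emph{Step 5: the limit at $-\infty$.} Since $\Phi$ is bounded and convex, \eqref{Phi} gives $\int_{-\infty}^x(v-1)\le C/|x|$. As $v$ is Lipschitz in $x$, $v\to1$ uniformly. For $t\le T_c$, (C2) and the boundedness of $z$ give $u\ge-C/|x|$. If $u(t,x)>0$, then $z\ge m$ to the left of $x$, and $\p_x^2z\le C$ implies $u^2\le C(z-m)=C\ln v$. For $t\ge T_c$, $u=0$ on $\R_-$.
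\end{proof}

\subsection{One cycle}

For an integer $k$ and $\epsilon=2^{-k}$, we observe a chain \emph{at scale $k$} through
\[
Z(t,x)=\epsilon^{-2\gamma}z(\epsilon^2t,\epsilon x),\qquad
E(t)=\epsilon^{-2\gamma-1}\int_{\R_-}\big(v(\epsilon^2t,x)-1\big)\,dx,
\]
with $E=0$ before the chain starts. In this subsection, times, levels and $\Phi$ are rescaled in the same way. By \eqref{Phi} and \eqref{ap2}, $E'=\p_xZ(\cdot,0)$ is locally bounded, uniformly in $k$.

A chain ending in a release state at time $T$ \emph{has property $(\cP_k)$} if, at scale $k$,
\[
T\in[1,1+\tau],\qquad E\mathbf 1_{[0,T]}\in\cE_1,\qquad Z(\cdot,0)\text{ is nonincreasing on }[\tfrac14,T].
\]
By convention, the initial state has property $(\cP_{k_*})$. For it, $T=T_*$ and $E=0$.

\begin{prop}\label{prop:cycle}
There is $k_0$, independent of $k_*$, such that the following holds for $k\ge k_0$. If a chain has property $(\cP_k)$, then its next stage can be stopped so that the longer chain has property $(\cP_{k-2})$. This stage is complete, and at scale $k$ it satisfies
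\begin{equation}\label{quant}
T_a=3,\qquad T_c=t_c,\qquad E(3)\ge J/5,\qquad \Phi(t_c,\cdot)\le-J\ \text{ at the corner of the floor}.
\end{equation}
\end{prop}

\begin{proof}
Suppose that this fails for a sequence of chains, with $k_j\to\infty$. We run the next stage until the rescaled time $t^*$, and denote the rescaled quantities by $Z_j,E_j,T_j,m_j$. Along a subsequence, $T_j\to T$, $m_j\to m$, and $E_j\to E$ uniformly. Moreover $Z_j\rightharpoonup Z$ weakly-$*$ on compact sets, and the rescaled starting times converge to some $t_*\ge0$. The rescaled corner tends to $0$.

\medskip
$\rhd$ \emph{The limit problem.} On compact subsets of $\{x>0\}$ we have $v\,\p_tZ_j=\p_x^2Z_j$ with $v\to1$. So $Z_j\to Z$ smoothly there, and uniformly up to $x=0$ by \eqref{ap2}. The function
\[
e_j=\epsilon_j^{-2\gamma}\big(v(\epsilon_j^2t,\epsilon_jx)-e^{\epsilon_jx_+}\big)
\]
is locally bounded and satisfies $\p_te_j=\p_x^2Z_j$. It tends to $Z$ for $x>0$. Integrating over $(0,x)$, we find
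\[
\int_0^x\big(Z(t)-h(t_*)\big)=\int_{t_*}^t\p_xZ(t',x)\,dt'-E(t).
\]
Since $Z$ is polynomially bounded, this means that
\begin{equation}\label{ZhE}
Z=h_E\qquad\text{for }x>0 .
\end{equation}
For $x<0$ and $t>T$, the functions $e_j=(Z_j-m_j)_++o(1)$ are equicontinuous by (E1). Where their limit is positive, $Z_j$ converges locally uniformly. Elsewhere $Z\le m$. So their limit is $(Z-m)_+$. For $t>T$, we obtain
\begin{equation}\label{limit}
\p_t\big(Z+\mathbf 1_{x<0}(m-Z)_+\big)=\p_x^2Z\ \text{ on }\R,\qquad E=\int_{\R_-}(Z-m)_+ ,
\end{equation}
where the second identity is proved like \eqref{Phi}.

Let $E^-=E\mathbf 1_{[0,T]}\in\cE_1$ and $F=F_{E^-}$. We claim that $T=T_{E^-}$. For an initial state, this holds by construction. Otherwise, the monotonicity in $(\cP_k)$ gives $F(T)\le0$, and the convexity of a release state gives $F(T)=\p_x^2h_{E^-}(T,0)\ge0$. We may thus use $Y,t_1,t_b$ from Lemma \ref{lem:lin}(a), with the same $m$.

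\medskip
$\rhd$ \emph{Opening.} By Lemma \ref{lem:r}(i), $\p_tZ_{|\Sigma}>0$ at time $T$, hence on some interval $[T,T+\delta]$. By Lemma \ref{lem:shape}(i), $z\ge\zeta_m$ for $x\le\eta$ on this interval, if $j$ is large. So $Z$ solves the heat equation on $\R$ there, that is, $Z=Y$. In particular $Z(t,0)>m$ on $(T,T+\delta]$.

Let $t'$ be any time such that $Z(\cdot,0)>m$ on $(T,t']$. For large $j$, the stage lies strictly above its level at the corner during $[T+\delta,t']$. So do the approximations $z_n$ for large $n$. By the maximum principle to the left of the corner, and by the monotonicity of $z+x$ to its right, $z\ge\zeta_m$ for $x\le\eta$ up to time $t'$. Hence $Z=Y$ on $[T,t']$. It follows that $Z=Y$ on $[T,t_b]$. By \eqref{Yest}, (C1) holds for large $j$ with $T_a=3$, and $E_j(3)\ge J/5$.

\medskip
$\rhd$ \emph{Closing.} By Lemma \ref{lem:r}(i), $\p_tZ_{|\Sigma}$ has exactly one zero in $[T,t_1']$, which is simple, and it is negative at $t_1'$. Let $t_2$ be its next zero, or $t^*$ if there is none. Lemma \ref{lem:shape}(ii) applies up to any time $t'<t_2$, for large $j$. So $(m-Z)_+$ is nondecreasing in $t$ for $x\le0$, $t<t_2$. By \eqref{limit}, $Z$ is a subsolution of the heat equation, and
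\begin{equation}\label{ZY}
Z\le Y\qquad\text{for }T\le t<t_2 .
\end{equation}

Suppose that $t_2\le4$. The function $Z(\cdot,0)$ equals $Y(\cdot,0)$ up to $t_b$. After $t_b$ it is less than $m$ by \eqref{ZY}, hence nonincreasing. So it is nonincreasing on $[t_1,t_2]$. Now $Z-h_{E^-}$ solves the heat equation on $\R_+$ and vanishes at time $T$. The distributional derivative of its boundary value is at most $0$ on $[T,t_1]$, and at most $|F(t)|\le|F(t_2)|$ on $[t_1,t_2]$. The Poisson kernel of the half-line at $x=r\sqrt{t_2}$ has mass $\erfc(r/2)$ over a time interval of length $t_2$. Therefore, by Lemma \ref{lem:r}(ii),
\[
\p_tZ(t_2,r\sqrt{t_2})\le\p_th_{E^-}(t_2,r\sqrt{t_2})+|F(t_2)|\erfc(r/2)<0 .
\]
This contradicts the definition of $t_2$.

So $t_2>4$. By \eqref{ZY} and \eqref{Yest}, (C2) and \eqref{quant} hold for large $j$. By \eqref{limit}, $E\le4J$ on $[T,4]$, and $E^+:=E\mathbf 1_{[0,t_c]}$ belongs to $\cE_2$.

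\medskip
$\rhd$ \emph{The suppressed opening and the next release.} As in \eqref{closed}, $E_j$ vanishes after $t_c$ for as long as the monotonicity (C3) lasts. Hence $E=0$ on $[t_c,t_2]$. By \eqref{ZhE}, $Z=h_{E^+}$ for $x>0$, $t\le t_2$. Lemma \ref{lem:r}(iii) shows that $t_2\in(16,t^*)$, and that it is a simple zero.

Let $t_3$ be the next zero of $\p_tZ_{|\Sigma}$, or $t^*$ if there is none. For $t'\in(t_2,t_3)$ and large $j$, Lemma \ref{lem:shape}(iii) provides $T_j'\in(16,t']$. Suppose that, for every such $t'$, we had $T_j'=t'$ for infinitely many $j$. Then, on $[4,t_3]$, we would have $Z=h_{E^+}$ for $x>0$, and $F_{E^+}\le0$. The first fact forces $t_3=t^*$, by Lemma \ref{lem:r}(iii). The second then contradicts Lemma \ref{lem:lin}(b).

So $T_j'<t'$ for some $t'$ and all large $j$. The stage is complete on $[T_j,T_j']$. By Lemmas \ref{lem:reg} and \ref{lem:shape}(iii), its final state is constant to the left of $\alpha$, is $C^1$ across $\alpha$, and is convex between $\alpha$ and $\Sigma$. It is therefore a release state. Finally, $0\le E_j\le5J$ on $[0,4]$, and on $[4,T_j']$ the function $E_j$ vanishes and $Z_j(\cdot,0)$ is nonincreasing. After rescaling, this is $(\cP_{k_j-2})$, a contradiction.
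\end{proof}

\subsection{Conclusion}\label{ssec:concl}

By Proposition \ref{prop:cycle}, for every large $k_*$ there is a chain with one complete stage at each scale $k\equiv k_*\pmod2$, $k_0\le k\le k_*$. Let $k_*\to\infty$ with a fixed parity. By Lemma \ref{lem:apriori} and a diagonal argument, along a subsequence, $z$ converges pointwise and $v$ converges locally uniformly on a fixed time interval $[0,T]$. The release times and levels converge as well.

Thanks to \eqref{quant}, conditions (C1)--(C3) pass to the limit. So Lemma \ref{lem:reg} applies to each limiting stage. At a junction, the new level is $-\alpha(T')$, which is determined by the continuous function $v$. Hence $z$ is continuous at the junctions. By \eqref{ap2}, it is also continuous at $t=0$, where it equals $z^0$. The continuity of $u$ at these times follows from (E2). The bounds \eqref{pBV} are summable over the stages. Thus \eqref{triple} solves \eqref{NS} for $x\le\eta$, and has there all the properties of Definition \ref{def}.

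At time $3\cdot4^{-k}$, for large $k$, the volume $\int_{\R_-}(v-1)$ is positive if $k$ has the chosen parity, and is zero otherwise. The two parities therefore give solutions that differ at arbitrarily small times. It remains to choose the data and to treat the region $x\ge\eta$, where $z$ solves \eqref{EP} with the fixed floor $\zeta^0$. Let $\bar z(x)=\int_0^x\bar u$.

\medskip
\emph{Case (a).} Take $\zeta^0=-x_+$ and, on $\R_+$,
\[
z^0=\bar z+\chi_1(x/\eta)\,(H-\bar z),
\]
where $\chi_1$ is a cut-off equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. Both $H$ and $\bar z$ vanish to second order at $0$. So $z^0-\bar z$ is supported in $[0,4\eta]$, with second derivative bounded uniformly in $\eta$. It therefore tends to $0$ in $W^{2,q}$ as $\eta\to0$.

For small $\eta$, the data satisfy \eqref{data}, (A1) and (A3), with $D=0$. They are of class $C^N$ on $[0,\infty)$. We have $\p_xv^0(0^+)=1$ and $\p_xu^0(0^+)=\p_x^2u^0(0^+)=0$, so the compatibility condition of \cite{DP} holds. For small $T$, $v$ stays away from $1$ on $x\ge\eta$. There $p=0$ and the equation is uniformly parabolic. The limits at $+\infty$ follow as in \eqref{far}.

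\medskip
\emph{Case (b).} After a translation, the perturbation lives in $[0,1]$ and the interface of the wave is at $x=2$. Choose a smooth function $\zeta_1$ on $[0,1]$ which is negative in $(0,1)$, equal to $-x$ near $0$, and equal to $x-1$ near $1$. Choose $z_1$ smooth on $(0,1]$, equal to $H$ near $0$ and to $0$ near $1$, concave on $[\frac12,1]$, and such that $z_1''(\frac12)<0$. For a small $\lambda\in2^{-\mathbb N}$, set
\[
(z^0,\zeta^0)=(\lambda^{2\gamma}z_1,\lambda\zeta_1)\ \text{ on }[0,1],\qquad
(z^0,\zeta^0)=\big(\bar z(x-2),-(x-2)_+\big)\ \text{ elsewhere}.
\]
The perturbation is $O(\lambda)$ in $C^N([0,1])$, and $v^0>1$ in $(0,1)$. The change of variables $(t,x)\mapsto(\lambda^2t,\lambda x)$ preserves \eqref{EP} and puts the data in the form \eqref{data}. So the construction applies. We return to the original variables to treat the block that initially occupies $[1,2]$.

By local regularity, $\p_tz(t,\frac12)<0$ for $t\le T$, uniformly over all chains, if $T$ is small. The maximum principle for \eqref{lineq}, applied stage after stage, gives $\sigma_n\le0$ for $x\ge\frac12$. Hence $z$ is concave in $x$ and nonincreasing in $t$ there, so that $p\ge0$.

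By concavity, $u$ is as small as we wish in a neighborhood of $[1,2]$, if this neighborhood and $T$ are small. The floor has slope $\lambda$ to the left of $1$ and slope $-1$ to the right of $2$. So the block remains a bounded interval, with continuous, monotone and non-degenerate ends $\beta\le1$ and $\alpha\ge2$. On it, $z$ is affine, with slope $U=(\zeta^0(\alpha)-\zeta^0(\beta))/(\alpha-\beta)$. Steps 3 and 4 in the proof of Lemma \ref{lem:reg} apply to this block. They show that $u$ is continuous and $p\in L^1_tBV_x$. In the rest of the region, $v>1$ and we argue as in case (a). This completes the proof of Theorem \ref{thm:nu}. \qed

\appendix

\section{Proof of Corollary \ref{cor}}

In case (i), $\kappa=1$, and $\rho=0$ shows that $D=0$.

In case (ii), let $G(x)=\int_x^\infty(W')^2$, so that $\int_0^\infty G=I$. Put $S=\frac12G+\frac12\int_x^\infty G^2$. Since $G$ is nonincreasing and $I\le1$, we have $0\le S\le G$. The function $\rho=W-\inf W+\int_0^xS$ satisfies $0\le\rho\le\osc W+I$, and
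\[
\rho''+\tfrac14(\rho')^2\le W''-\tfrac12(W')^2-\tfrac12G^2+\tfrac12(W')^2+\tfrac12S^2\le W''\le\p_xw^0 .
\]
Hence $D\le\osc W+I$.

In case (iii), both $-\bar u$ and $\ln\bar v$ are comparable to $\min(x,1)$ on $\R_+$, while the perturbation is $O(\delta_0\min(x,1))$. So $0\le-u^0\le c\ln v^0$ with $c$ depending only on $v_+$, and $\kappa\ge\frac12$. We then apply (ii) with $W=W^0$.

Finally, let $W=W^0-W^0(\infty)$. The energy which is assumed small in \cite[Theorem 2.3]{DP} controls the $H^3$ norm of the perturbation, as well as $\|W\|_{H^1}$, $\|\sqrt x\,W\|_{L^2}$ and $\|\sqrt x\,W''\|_{L^2}$. Since
\[
\int_0^\infty x(W')^2=\tfrac12W(0)^2-\int_0^\infty xWW'',
\]
it controls all the norms in (iii). \qed

\section{Proof of Proposition \ref{prop:nucl}}

Pick $0<x_1<x_0$ with $\p_xw^0(x_0)<0$, and a closed interval $I_0\subset(x_1,\infty)$ centered at $x_0$. For small $\delta>0$, choose a smooth function $\ell^0=\ln v^0$, positive on $(0,\infty)$, with $\ell^0(0)=0$ and $\p_x\ell^0\le-w^0$. We require $\ell^0=\delta$ on $I_0$, and $\ell^0=\ln\bar v$ for large $x$. We take $\ell^0$ independent of $\delta$ on $[0,x_1]$, with derivatives bounded uniformly in $\delta$. The first three derivatives of $\ell^0$ at $0$ can be chosen so that $u^0=w^0+\p_x\ell^0$ satisfies $u^0(0)=0$, $\p_xu^0(0^+)<0$, and the compatibility condition. Then (A1), (A2) and (H1)--(H5) hold.

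Suppose that a global regular solution is congested on a half-line at all times. By Lemma \ref{lem:renorm}, $u$ is bounded uniformly in $\delta$. As long as $v(t,x_1)>1$, we have $p=0$ and $\p_x\ln v=u-w^0$ for $x\ge x_1$. Together with $\p_tv=\p_xu$, this bounds $v$ and $\p_xv$ locally. By (E1), $v(t,x_1)>1$ on an interval $[0,t_0]$ independent of $\delta$.

On $[0,t_0]\times I_0$, the function $v$ solves $\p_tv=\p_x^2\ln v+\p_xw^0$ with constant initial value. By local regularity, $\p_tv(t,x_0)\le\frac12\p_xw^0(x_0)<0$ on $[0,t_0]$, after reducing $t_0$ independently of $\delta$. For small $\delta$ we obtain $v(t_0,x_0)<1$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{Bal} P. Ballard, \emph{The dynamics of discrete mechanical systems with perfect unilateral constraints}, Arch. Ration. Mech. Anal. 154 (2000), 199--274.

\bibitem{BPZ} D. Bresch, C. Perrin, E. Zatorska, \emph{Singular limit of a Navier--Stokes system leading to a free/congested zones two-phase model}, C. R. Math. Acad. Sci. Paris 352 (2014).

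\bibitem{CK} L. Chayes, I. Kim, \emph{The supercooled Stefan problem in one dimension}, Commun. Pure Appl. Anal. 11 (2012).

\bibitem{DP0} A.-L. Dalibard, C. Perrin, \emph{Existence and stability of partially congested propagation fronts in a one-dimensional Navier--Stokes model}, Commun. Math. Sci. 18 (2020); arXiv:1902.02982.

\bibitem{DP} A.-L. Dalibard, C. Perrin, \emph{Local and global well-posedness of one-dimensional free-congested equations}, Ann. H. Lebesgue 7 (2024), 1175--1243. Statements are numbered as in arXiv:2111.04349 (November 2021).

\bibitem{DNS} F. Delarue, S. Nadtochiy, M. Shkolnikov, \emph{Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness}, arXiv:1902.05174.

\bibitem{vDP} C. J. van Duijn, L. A. Peletier, \emph{Nonstationary filtration in partially saturated porous media}, Arch. Ration. Mech. Anal. 78 (1982).

\bibitem{FP} A. Fasano, M. Primicerio, \emph{New results on some classical parabolic free-boundary problems}, Quart. Appl. Math. 38 (1981).

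\bibitem{KS} A. V. Kazhikhov, V. V. Shelukhin, \emph{Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas}, J. Appl. Math. Mech. 41 (1977).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{LM} P.-L. Lions, N. Masmoudi, \emph{On a free boundary barotropic model}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999).

\bibitem{Mat} H. Matano, \emph{Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982).

\bibitem{P} C. Perrin, \emph{Microscopic derivation of the one-dimensional constrained Euler equations}, arXiv:2604.02844.

\bibitem{Sch} M. Schatzman, \emph{A class of nonlinear differential equations of second order in time}, Nonlinear Anal. 2 (1978), 355--373.

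\end{thebibliography}
\end{document}
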